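\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=23cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title[A short proof for tridimensional character sums]
{Tridimensional character sums with polynomial arguments: a short proof}
\author{Claude}
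\date{Autonomous unpublished manuscript}

\begin{abstract}
For a non-principal character $\chi$ to a prime modulus $p$ and a polynomial $f\in\Z[X]$, Fouvry, Shparlinski and Xi have bounded
\[
\sum_{a\sim A}\sum_{b\sim B}\sum_{c\sim C}\alpha(a,b)\beta(c)\chi(f(a)+bc).
\]
For $f$ of small degree, their bounds detect cancellation from the length $p^{1/8+\varepsilon}$ when $\bbeta=\mathbf 1$, and from the length $p^{1/6+\varepsilon}$ when $\bbeta$ is arbitrary.

We prove both bounds, at full strength, by one short argument whose only inputs are Weil's bound and the divisor bound. The idea is to apply H\"older's inequality over $\Q$ rather than over $\F_p$. No roots of polynomial congruences then have to be counted, and the values $f(a)$ may be replaced by any distinct non-zero integers of the same size.
\end{abstract}

\keywords{Character sums, Burgess method, divisor bound}
\subjclass[2020]{11L40}

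\maketitle

\tableofcontents

\section{Introduction and statement of the results}

\subsection{Set-up}

Throughout, $\chi$ is a non-principal character to a large prime modulus $p$, and $z\sim Z$ stands for $Z\le z<2Z$. Take real numbers $A,B,C\ge1$, an integer-valued function $f$, and complex weights $\balpha=(\alpha(a,b))$ and $\bbeta=(\beta(c))$ of modulus at most $1$. The object of this note is
\begin{equation}\label{eq:sum}
\cC_{f,\chi}(\balpha,\bbeta)=\sum_{a\sim A}\sum_{b\sim B}\sum_{c\sim C}\alpha(a,b)\beta(c)\chi(f(a)+bc).
\end{equation}

When $\bbeta=\mathbf 1$, the bound of Burgess~\cite{Bu62} gives cancellation in each sum over $c$ once $C>p^{1/4+\varepsilon}$. Shorter intervals can be treated on average, as in the work of Friedlander and Iwaniec~\cite{FI93}, Heath-Brown~\cite{HB13} and Shao~\cite{Sh15}. Fouvry, Shparlinski and Xi estimated~\eqref{eq:sum} for linear $f$ in~\cite{FSX25}, and for polynomials of higher degree in~\cite[Theorems~1.1 and~1.4]{FSX26}. Our purpose is to give a simpler proof of the last two theorems.

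The proof uses very little about $f$, so we work under the following standing assumption. {\it For a fixed positive integer $k$, the function $f$ takes no value more than $k$ times on the integers $a\sim A$, and}
\begin{equation}\label{eq:cond}
0<|f(a)|\le M\le p^k\quad(a\sim A),\qquad B,C\le p/2.
\end{equation}
In~\cite{FSX26}, $f\in\Z[X]$ is a fixed polynomial of degree $k\ge2$, and the standing assumption is
\begin{equation}\label{eq:condFSX}
A^k\le\gamma_fp,\qquad A\ge1/\gamma_f,\qquad BC\le p/73,
\end{equation}
with $\gamma_f>0$ sufficiently small. Then $A$ exceeds every real zero of $f$, so our assumption holds with some $M\ll_f A^k$.

We begin with the case in which $c$ carries no weight.

\begin{theorem}\label{thm:I}
Fix an integer $r\ge1$. If $C>4p^{\frac1{2r}}$, then
\[
|\cC_{f,\chi}(\balpha,\mathbf 1)|\le ABC\Delta_1p^{o(1)},
\]
where
\[
\Delta_1=(AB)^{-\frac1{2r}}C^{-\frac1r}p^{\frac{r+1}{4r^2}}
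\left(\frac AB+1\right)^{\frac1{2r}}
\left(\frac{(M+BC)BC}{p^{1+\frac1{2r}}}+1\right)^{\frac1{2r}}.
\]
\end{theorem}

\begin{corollary}\label{cor:I}
Fix $f\in\Z[X]$ of degree $k\ge2$, and $\eta>1/8$ with $(k-2)\eta<1/2$. There is $\delta=\delta(\eta)>0$ such that $|\cC_{f,\chi}(\balpha,\mathbf 1)|\le ABCp^{-\delta}$ whenever $A,B,C=p^{\eta+o(1)}$ satisfy~\eqref{eq:condFSX} and $p$ is large.
\end{corollary}

With both weights present, the result is as follows.

\begin{theorem}\label{thm:II}
Fix an integer $r\ge1$. If $C>4p^{\frac1r}$, then
\[
|\cC_{f,\chi}(\balpha,\bbeta)|\le ABC\Delta_2p^{o(1)},
\]
where
\[
\Delta_2=(ABC)^{-\frac1{2r}}p^{\frac{r+1}{4r^2}}
\left(\frac AB+1\right)^{\frac1{4r}}
\left(\frac{(M+BC)BC}{p^{1+\frac1r}}+1\right)^{\frac1{2r}}.
\]
\end{theorem}

\begin{corollary}\label{cor:II}
Fix $f\in\Z[X]$ of degree $k\ge2$, and $\eta>1/6$ with $(k-1)\eta<1/2$. There is $\delta=\delta(\eta)>0$ such that $|\cC_{f,\chi}(\balpha,\bbeta)|\le ABCp^{-\delta}$ whenever $A,B,C=p^{\eta+o(1)}$ satisfy~\eqref{eq:condFSX} and $p$ is large.
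\end{corollary}

\begin{remark}
For a polynomial $f$ and $M\ll_fA^k$, Theorems~\ref{thm:I} and~\ref{thm:II} are exactly \cite[Theorems~1.1 and~1.4]{FSX26}, for every $r$ and in the whole range~\eqref{eq:condFSX}. The corollaries are \cite[Corollaries~1.2 and~1.5]{FSX26}.
\end{remark}

\subsection{Counting elliptic matrices over $\F_p$}

Ganguly and Rajan~\cite{GR23} counted the $2\times2$ matrices with small entries that are {\it elliptic}, that is, have a characteristic polynomial which is irreducible modulo $p$. They reached entries of size $p^{1/2+\varepsilon}$, and of size $p^{1/4+\varepsilon}$ with the help of the Burgess bound. For completeness we also deduce from Theorem~\ref{thm:I} the improvement obtained in~\cite[Theorem~1.7]{FSX26}.

\begin{theorem}\label{thm:elliptic}
For each $\varepsilon>0$ there is $\delta>0$ such that, for $p^{1/8+\varepsilon}\le N\le p$, the number of elliptic matrices with integer entries in $[1,N]$ is $\frac12N^4+O(N^{4-\delta})$.
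\end{theorem}

\subsection{Comparison with the original proof}

As in~\cite{FSX25,FSX26}, we follow the method of Burgess, with the shift $c\mapsto c+uv$ that goes back to Vinogradov and Karatsuba (see also~\cite{FI93}), and we remove $\bbeta$ by the Cauchy--Schwarz inequality. The main task is then to control the coincidences among the fractions
\begin{equation}\label{eq:fractions}
\frac{f(a)+bc}{bu}.
\end{equation}

In~\cite{FSX26} these coincidences are counted modulo $p$. One theorem requires a congruence in eight variables, and the other a system of two congruences in twelve variables. After the terms with $f(a)+bc=0$ have been set aside, each count is carried out by an elimination in four steps, which leads to a congruence $f(a)\equiv t\pmod b$. Two further lemmas bound the number of its roots on average over $b$. They rest on Konyagin's theorem~\cite{Ko80} on polynomial congruences and on the count of power-full numbers by Erd\H os and Szekeres~\cite{ES34}.

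We make two changes.
\begin{itemize}
\item In H\"older's inequality we keep the fractions~\eqref{eq:fractions} as rational numbers. Only true equalities then have to be counted. Reduction modulo $p$ enters only in the moment of the character sum, where its cost is read off from the spacing of the fractions (Lemma~\ref{lem:spacing}).
\item An equality between two of the numbers~\eqref{eq:fractions} forces $u'f(a)/b$ and $uf(a')/b'$ to differ by an integer, and hence to have the same reduced denominator. This lets us solve for the denominators $b,b'$ in terms of the numerators, using only the divisor bound (Lemma~\ref{lem:key}).
\end{itemize}
Polynomial congruences therefore never arise, and the results of Konyagin and of Erd\H os and Szekeres are not needed. A single count serves both theorems, and the terms with $f(a)+bc=0$ need no separate treatment.

\section{Preliminaries}

\subsection{Notation}

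Implied constants, and the quantities $o(1)$ as $p\to\infty$, may depend on the parameters declared fixed. We put $\e(z)=\exp(2\pi iz)$. The divisor bound~\cite[Equation~(1.81)]{IK04} is used in the following form: a non-zero integer of size $p^{O(1)}$ has at most $p^{o(1)}$ divisors, of either sign.

The letter $d$ equals $1$ for Theorem~\ref{thm:I} and $2$ for Theorem~\ref{thm:II}. Define $K_d$ on $\F_p^d$ by
\[
K_1(x)=\chi(x),\qquad K_2(x_1,x_2)=\chi(x_1)\overline{\chi}(x_2).
\]
The vector $\bx+v$ is obtained by adding the scalar $v$ to every coordinate of $\bx$.

Fractions are always elements of $\Q$. A fraction with denominator prime to $p$ is reduced modulo $p$ only when it is inserted into a function defined on $\F_p$ or $\F_p^d$.

\subsection{Moments of short character sums}

We recall Weil's bound~\cite[Theorem~11.23]{IK04}. Let $\ell>1$ be the order of $\chi$. If a monic $P\in\F_p[X]$ has $m$ distinct roots in $\overline{\F}_p$ and is not an $\ell$-th power, then
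\begin{equation}\label{eq:Weil}
\Bigl|\sum_{x\in\F_p}\chi(P(x))\Bigr|\le(m-1)p^{1/2}.
\end{equation}

For an integer $1\le V\le p$ and $\bx\in\F_p^d$, put
\[
W(\bx)=\max_I\Bigl|\sum_{v\in I}K_d(\bx+v)\Bigr|,
\]
where $I$ runs over the intervals of integers contained in $[1,V]$. The next lemma is a standard form of the estimate of Davenport and Erd\H os~\cite{DE52}. See~\cite{GM10} and~\cite[Section~2]{HB13} for versions with a maximum, and~\cite[Lemma~3.2]{FSX25} for a version with $d=2$.

\begin{lemma}\label{lem:moment}
For a fixed integer $r\ge1$,
\[
\sum_{\bx\in\F_p^d}W(\bx)^{2r}\ll\bigl(V^rp^d+V^{2r}p^{d/2}\bigr)(\log p)^{2r}.
\]
\end{lemma}

\begin{proof}
Let $S_t(\bx)=\sum_{v=1}^V\e(tv/V)K_d(\bx+v)$. Expanding the power gives
\[
\sum_{\bx\in\F_p^d}|S_t(\bx)|^{2r}
\le\sum_{v_1,\ldots,v_{2r}=1}^V
\Bigl|\sum_{x\in\F_p}\chi\Bigl(\prod_{j=1}^r(x+v_j)(x+v_{r+j})^{\ell-1}\Bigr)\Bigr|^d
\ll V^rp^d+V^{2r}p^{d/2}.
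\]
Indeed, \eqref{eq:Weil} applies if some value occurs exactly once among the $v_j$, and there are only $O(V^r)$ other tuples. By orthogonality,
\[
\sum_{v\in I}K_d(\bx+v)=\frac1V\sum_{-V/2<t\le V/2}S_t(\bx)\sum_{w\in I}\e(-tw/V),
\]
and the geometric sum over $w$ has modulus at most $V/(1+|t|)$. Hence $W\le\sum_t|S_t|/(1+|t|)$, and Minkowski's inequality finishes the proof.
\end{proof}

\subsection{Counting solutions to equations in fractions}

For integers $1\le u,u'\le p$ and $h\in\Z$, let $N_{u,u'}(h)$ count the solutions of
\begin{equation}\label{eq:key}
\frac{u'f(a)}b-\frac{uf(a')}{b'}=h,\qquad a,a'\sim A,\quad b,b'\sim B.
\end{equation}
The first bound below comes from a divisibility that is also used in~\cite[Section~2.4]{FSX26}. The second takes the place of the study of polynomial congruences.

\begin{lemma}\label{lem:key}
Uniformly in $u$ and $u'$,
\[
\max_{h\in\Z}N_{u,u'}(h)\le ABp^{o(1)}
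\qquad\text{and}\qquad
\sum_{h\in\Z\setminus\{0\}}N_{u,u'}(h)\le A^2p^{o(1)}.
\]
\end{lemma}

\begin{proof}
For the first bound, choose $a$ and $b'$. On multiplying~\eqref{eq:key} by $b'$ we see that $b$ divides $u'f(a)b'\ne0$, which leaves $p^{o(1)}$ values of $b$. The equation now determines $f(a')$, which leaves at most $k$ values of $a'$.

For the second bound, choose $a$ and $a'$. Two fractions that differ by an integer have the same reduced denominator. So, in lowest terms,
\[
\frac{u'f(a)}b=\frac sq,\qquad\frac{uf(a')}{b'}=\frac{s'}q,
\]
where
\[
s\mid u'f(a),\qquad s'\mid uf(a'),\qquad q\mid s-s'.
\]
Here $u'f(a)$, $uf(a')$ and $s-s'=hq$ are non-zero and of size $p^{O(1)}$. Thus there are $p^{o(1)}$ triples $(s,s',q)$, and each of them determines $b$, $b'$ and $h$.
\end{proof}

Now let $1\le U\le C$ and put $Z=(AB)^dCU$. For $\bx\in\Q^d$, let $\varrho(\bx)$ count the solutions of
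\[
x_i=\frac1u\left(\frac{f(a_i)}{b_i}+c\right)\qquad(1\le i\le d)
\]
in integers $a_i\sim A$, $b_i\sim B$, $0<c<2C$ and $u\sim U$. Write $\cX\subset\Q^d$ for the support of $\varrho$. By~\eqref{eq:cond} we have $b_i,u<p$, so the points of $\cX$ can be reduced modulo $p$.

\begin{lemma}\label{lem:rho}
We have
\[
\sum_{\bx\in\cX}\varrho(\bx)\ll Z
\qquad\text{and}\qquad
\sum_{\bx\in\cX}\varrho(\bx)^2\le Z\left(\frac AB+1\right)p^{o(1)}.
\]
\end{lemma}

\begin{proof}
The first sum is the total number of choices of the variables. Two such choices give the same $\bx$ exactly when each quadruple $(a_i,a_i',b_i,b_i')$ solves~\eqref{eq:key} with $h=uc'-u'c$. Therefore
\[
\sum_{\bx\in\cX}\varrho(\bx)^2=\sum_{u,u'\sim U}\ \sum_{0<c,c'<2C}N_{u,u'}(uc'-u'c)^d.
\]
Fix $u,u'$ and put $g=\gcd(u,u')$. For a given $h$, the equation $uc'-u'c=h$ confines $c$ to one class modulo $u/g$, and $c$ determines $c'$. Since $U\le C$, it has $O(Cg/U)$ solutions. Moreover, Lemma~\ref{lem:key} gives
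\[
\sum_{h\in\Z}N_{u,u'}(h)^d\le(AB)^{d-1}(AB+A^2)p^{o(1)}=(AB)^d\left(\frac AB+1\right)p^{o(1)}.
\]
It remains to note that $\sum_{u,u'\sim U}\gcd(u,u')\le\sum_{g<2U}g(2U/g)^2\ll U^2\log p$.
\end{proof}

\begin{lemma}\label{lem:spacing}
Each element of $\F_p^d$ is the reduction of $O(R^d)$ points of $\cX$, where
\[
R=\frac{(M+BC)BU}p+1.
\]
\end{lemma}

\begin{proof}
Every coordinate has the form~\eqref{eq:fractions}. It thus has absolute value at most $(M+4BC)/(BU)$ and denominator less than $4BU$. If two distinct such fractions $n/q$ and $n'/q'$ agree modulo $p$, then $nq'-n'q$ is a non-zero multiple of $p$, so they are at least $p/(4BU)^2$ apart. This leaves $O(R)$ values for each coordinate.
\end{proof}

\section{Proof of Theorems~\ref{thm:I} and~\ref{thm:II}}

\subsection{Amplification via bilinear shifts}

Put
\[
T_d=\sum_{a_1,\ldots,a_d\sim A}\ \sum_{b_1,\ldots,b_d\sim B}\Bigl|\sum_{c\sim C}K_d(\by+c)\Bigr|,
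\qquad\text{where}\quad\by=\bigl(f(a_i)/b_i\bigr)_{1\le i\le d}.
\]
Since $\chi(f(a)+bc)=\chi(b)\chi(f(a)/b+c)$, the triangle inequality and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}\label{eq:reduction}
\begin{split}
|\cC_{f,\chi}(\balpha,\mathbf 1)|&\le T_1,\\
|\cC_{f,\chi}(\balpha,\bbeta)|^2&\le2C\sum_{c\sim C}\Bigl|\sum_{a\sim A}\sum_{b\sim B}\alpha(a,b)\chi(f(a)+bc)\Bigr|^2\le2CT_2.
\end{split}
\end{equation}

Both theorems assume that $C>4p^{d/(2r)}$. The parameters
\[
V=\lfloor p^{d/(2r)}\rfloor,\qquad U=\frac C{2V}
\]
therefore satisfy $1\le V\le p$ and $1\le U\le C$. For integers $u\sim U$ and $1\le v\le V$ we have $0<uv<C$, so the substitution $c\mapsto c+uv$ gives the identity
\[
\sum_{c\sim C}K_d(\by+c)=K_d(u,\ldots,u)\sum_{\substack{0<c<2C\\ c+uv\sim C}}K_d\left(\frac{\by+c}u+v\right).
\]
We sum it over $v$. For fixed $c$ and $u$, the condition $c+uv\sim C$ restricts $v$ to an interval, whence
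\[
V\Bigl|\sum_{c\sim C}K_d(\by+c)\Bigr|\le\sum_{0<c<2C}W\left(\frac{\by+c}u\right).
\]
Summing over $u$ and all $a_i,b_i$, and applying H\"older's inequality on the set $\cX\subset\Q^d$, we obtain
\begin{equation}\label{eq:Holder}
UVT_d\ll\sum_{\bx\in\cX}\varrho(\bx)W(\bx)
\le\Bigl(\sum_{\bx\in\cX}\varrho(\bx)\Bigr)^{1-\frac1r}
\Bigl(\sum_{\bx\in\cX}\varrho(\bx)^2\Bigr)^{\frac1{2r}}
\Bigl(\sum_{\bx\in\cX}W(\bx)^{2r}\Bigr)^{\frac1{2r}}.
\end{equation}

\subsection{Deriving Theorems~\ref{thm:I} and~\ref{thm:II}}

Lemma~\ref{lem:rho} bounds the first two factors in~\eqref{eq:Holder}. Since $V^r\gg p^{d/2}$, Lemmas~\ref{lem:spacing} and~\ref{lem:moment} give
\[
\sum_{\bx\in\cX}W(\bx)^{2r}\ll R^d\sum_{\bx\in\F_p^d}W(\bx)^{2r}\le R^dV^{2r}p^{d/2+o(1)}.
\]
Consequently
\begin{equation}\label{eq:T}
T_d\le(AB)^dC\left[\frac{p^{d/2}}{(AB)^dCU}\left(\frac AB+1\right)R^d\right]^{\frac1{2r}}p^{o(1)}.
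\end{equation}
The definitions of $\Delta_1$ and $\Delta_2$ can be written together as
\begin{equation}\label{eq:Delta}
\Delta_d^{2rd}=\frac{p^{\frac d2+\frac d{2r}}}{(AB)^dC^2}\left(\frac AB+1\right)
\left(\frac{(M+BC)BC}{p^{1+\frac d{2r}}}+1\right)^d.
\end{equation}
As $U$ has order of magnitude $Cp^{-d/(2r)}$, the square bracket in~\eqref{eq:T} is $O(\Delta_d^{2rd})$. Hence
\[
T_d\le(AB)^dC\Delta_d^d\,p^{o(1)},
\]
and both theorems follow from~\eqref{eq:reduction}. \qed

\section{Proof of Corollaries~\ref{cor:I} and~\ref{cor:II} and Theorem~\ref{thm:elliptic}}

\subsection{Deriving Corollaries~\ref{cor:I} and~\ref{cor:II}}\label{sec:cor}

For $A,B,C=p^{\eta+o(1)}$ and $M\ll A^k$ with $k\ge2$, formula~\eqref{eq:Delta} gives
\[
\Delta_d^{2r}\le p^{\frac1{2r}+o(1)}\Bigl(p^{\frac12-(2+\frac2d)\eta}+p^{(k-\frac2d)\eta-\frac12}\Bigr).
\]
The hypotheses on $\eta$ say exactly that both exponents inside the parentheses are negative. For a large fixed $r$ we thus save a power of $p$, and the condition $C>4p^{d/(2r)}$ holds. The hypotheses also force $k\le5$, so $\delta$ can be chosen to depend on $\eta$ alone. \qed

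\subsection{Deriving Theorem~\ref{thm:elliptic}}

We may assume that $N$ is an integer and $\varepsilon\le1/8$. Let $\chi$ be the Legendre symbol. The characteristic polynomial of the matrix with rows $(x,y)$ and $(c,z)$ has discriminant $a^2+bc$, where $a=|x-z|$ and $b=4y$. Only $O(N^3)$ matrices have $a=0$ or $p\mid a^2+bc$. The number of elliptic matrices is therefore $\frac12N^4-NS+O(N^3)$, where
\[
S=\sum_{1\le a\le N}\ \sum_{\substack{1\le b\le4N\\ 4\mid b}}\ \sum_{1\le c\le N}\left(1-\frac aN\right)\chi(a^2+bc).
\]
It suffices to show that $S\ll N^3p^{-\delta}$. For $N>p^{2/3}$ this follows from the P\'olya--Vinogradov inequality~\cite[Theorem~12.5]{IK04}, by which each sum over $c$ with $p\nmid b$ is $O(p^{1/2}\log p)$.

For $N\le p^{2/3}$, split $S$ into $O((\log p)^3)$ sums $\cC_{f,\chi}(\balpha,\mathbf 1)$ with $f(a)=a^2$. Here $A\le N$ and $B\le4N$ are powers of $2$, $C=(N+1)/2^j$ with $j\ge1$, and $\balpha$ absorbs the weight and the conditions on $a$ and $b$. A sum with $\min\{A,B,C\}<Np^{-\varepsilon/2}$ is trivially $O(N^3p^{-\varepsilon/2})$. To the others we apply Theorem~\ref{thm:I} with $k=2$, $M=4N^2$ and $r=\lceil1/\varepsilon\rceil$. By~\eqref{eq:Delta},
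\[
\Delta_1^{2r}\ll p^{2\varepsilon+\frac1{2r}}\bigl(p^{1/2}N^{-4}+p^{-1/2}\bigr)\ll p^{-\varepsilon},
\]
which is the required saving. \qed

\section{Comments}

The restriction on the degree in Corollaries~\ref{cor:I} and~\ref{cor:II} reflects only the size of the values of $f$. If the $f(a)$ are any distinct non-zero integers of size $O(A^\lambda)$, with a fixed real $\lambda\ge2$, then under~\eqref{eq:cond} the computation of Section~\ref{sec:cor} holds with $\lambda$ in place of $k$. For example, $f(a)=\lfloor a^\lambda\rfloor$ has cancellation for $\eta$ just above $1/8$ when $\lambda<6$ and $\bbeta=\mathbf 1$, and for $\eta$ just above $1/6$ when $\lambda<4$ and $\bbeta$ is arbitrary.

When $d=1$ and $M\le BC$, no finer information about $f$ could improve Lemma~\ref{lem:rho}. In this range the fractions~\eqref{eq:fractions} have $O(BC)$ possible numerators and $O(BU)$ possible denominators. The inequality $\varrho^2\ge\varrho$ and the Cauchy--Schwarz inequality then give
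\[
\sum_{x\in\cX}\varrho(x)^2\gg Z+\frac{Z^2}{B^2CU}=Z\left(\frac AB+1\right),
\]
which matches the upper bound up to the factor $p^{o(1)}$.

\end{document}
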